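\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\complex}{\mathbf C}
\newcommand{\real}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title[Inverting the Wronskian]
{On inverting the Wronskian of binary forms in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

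\parbox{12cm}{\small
{\sc Abstract.}
The Wronskian of $r$ binary forms of order $d$ determines their span up to
finitely many choices, whose number is in general exponentially large.
We show that the Wronski map can nevertheless be inverted in randomized
polynomial time. If the Wronskian has only real zeros, the solutions are
labelled by standard tableaux. We give a deterministic algorithm which computes
the solution with a given label to $b$ bits. For every input, its running time
averaged over the labels is polynomial in $d$, $b$ and the size of the input.
Our second main result concerns linear sections of Schubert varieties given by
sums of determinants. A uniformly random point of any such transversal section
contained in the open cell can be approximated in polynomial time. This covers
complex Wronskians, Schubert problems with divisorial conditions, and complex
pole placement.}

\bigskip

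\parbox{12cm}{\small
Mathematics Subject Classification (2020):\, 14N15, 14Q20, 13A50, 65H14. \\
Keywords: binary forms, combinant, Wronskian, Grassmannian,
Schubert calculus, homotopy continuation, bit complexity.}

\bigskip

\section{Introduction}
This article concerns the problem of finding a space of binary forms from its
Wronskian. We first describe the problem and fix notation. The results are
summarized in \S\ref{results}.

\subsection{} \label{problem}
Let $S_d$ be the space of complex binary forms of order $d$. For
$1 \le r \le d$, let $G=G(r,S_d)$ be the Grassmannian of its $r$-dimensional
subspaces. It has dimension $N=r(d+1-r)$.
Abdesselam and Chipalkatti \cite{AC} attach to $\Lambda \in G$ a sequence of
combinants $C_0,C_2,\dots,C_r$, of which $C_0$ is the Wronskian. They recover
$\Lambda$ from this sequence by solving a linear differential equation, and
they determine which sequences occur.

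The combinants cannot be prescribed freely. Already the first of them gives
a finite surjective morphism $G \ra \P S_N$, the {\sl Wronski map} \cite{EH}.
Thus $\Lambda$ and all of its combinants are algebraic functions of $C_0$.
The {\sl inverse Wronski problem} is to evaluate these functions. For $r=2$
it asks for a rational function with given critical points. In general it is
a Schubert problem with respect to osculating flags, and it is also the
spectral problem of the Gaudin model \cite{MTV1,MTV2}.

The difficulty lies in the degree of the map, which is the number of standard
tableaux of shape $r \times (d+1-r)$. For $2 \le r \le d-1$ this grows at least
exponentially with $d$. For five forms of order nine it is $701\,149\,020$.

Two kinds of methods are available. Karp and Purbhoo \cite{KP}, continuing
the work of Mukhin, Tarasov and Varchenko, express the Pl{\"u}cker
coordinates of the solutions as eigenvalues of explicit matrices. The size of
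these matrices is the degree of the map. On the other hand, the Pieri
homotopies of \cite{HSS,HV} follow one path for each solution, and their output
can be certified \cite{HHS}. However, no polynomial bound for the cost of a path
seems to be known. The solutions of Smale's 17th problem \cite{BP,La} do give
such bounds, but they are averages over random dense systems, and do not apply
to a given Wronskian.

\subsection{Schubert cells} \label{cells}
We identify $S_d$ with the polynomials of degree $\le d$ in one variable $x$.
Let $\lambda$ be a partition of $n$ which fits in the $r \times (d+1-r)$
rectangle, and put $d_i=\lambda_{r+1-i}+i-1$. The cell $\Omega_\lambda$
consists of the subspaces with a basis
\begin{equation} \label{basis}
A_i=\frac{x^{d_i}}{d_i!}+
\sum_{\substack{j<d_i \\ j \ne d_1,\dots,d_{i-1}}} a_{ij}\,\frac{x^j}{j!},
\qquad (1 \le i \le r).
\end{equation}
The coordinates $a=(a_{ij})$ identify it with $\complex^n$. Let $\A$ be the
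$r \times (d+1)$ matrix of coefficients of the $A_i$ in the basis $x^j/j!$.
Its maximal minors $p(a)=(p_\mu)$ are the Pl{\"u}cker coordinates. We have
$p_\lambda=1$, and each $a_{ij}$ is one of the $p_\mu$ up to sign.

Write $f^\lambda$ for the number of standard tableaux of shape $\lambda$. It is
the degree of the Schubert variety $X_\lambda=\overline{\Omega}_\lambda$. The
Cauchy--Binet formula gives
\[ \Wr=\det\big(A_i^{(k-1)}\big)_{1 \le i,k \le r}
=\sum_{\mu \subseteq \lambda}\frac{f^\mu}{|\mu|!}\,p_\mu\,x^{|\mu|}. \]
Hence $W_\lambda(a)=(n!/f^\lambda)\Wr$ is monic of degree $n$. The map
$W_\lambda$ from $\Omega_\lambda$ to the space of such polynomials is finite of
degree $f^\lambda$ (see \cite{EH,KP}). After a linear substitution, any
nonzero binary form of order $N$ has degree $N$ in $x$. The problem of
\S\ref{problem} is therefore the case where $\lambda$ is the whole rectangle.

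\begin{Example} \rm
Let $(r,d)=(2,3)$, $\lambda=(2,2)$ and
$W_\lambda=x^4+4w_1x^3+6w_2x^2+4w_3x+w_4$. With
$A_1=x^2/2+a_{11}x+a_{10}$ and $A_2=x^3/6+a_{21}x+a_{20}$, one finds
$w_1=a_{11}$, $w_2=a_{10}-a_{21}$, $w_3=-3a_{20}$, and
\[ w_4-4w_1w_3+3w_2^2=3\,(a_{10}+a_{21})^2. \]
Up to a scalar, $a_{10}+a_{21}$ is the combinant $C_2$. Here the inversion
amounts to taking a square root of the quadratic invariant of $C_0$.
\end{Example}

\subsection{Conventions}
Time is counted in bit operations. A complex number is called {\sl rational}
if it lies in $\Q(\sqrt{-1})$. The {\sl size} of an input is $d$ plus the
total bit length of its data; in particular $r$ is not fixed. We write
$\poly(\cdots)$ for a quantity bounded by an absolute polynomial in the
indicated parameters. All such polynomials below are effective, and we make no
attempt to optimize them. Vectors and polynomials carry the maximum norm of
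their entries or coefficients, and matrices carry the induced operator norm.

\subsection{A summary of results} \label{results}
Suppose first that the monic polynomial $w$ has only real zeros. The points of
$W_\lambda^{-1}(w)$, repeated according to multiplicity, are then labelled by
the standard tableaux $T$ of shape $\lambda$. Theorem~\ref{main1} gives a
deterministic algorithm which computes the point labelled $T$ to $b$ bits. For
{\sl every} $w$, its running time averaged over $T$ is polynomial. Consequently,
\begin{itemize}
\item a uniformly random real solution can be computed in expected polynomial
time, and
\item all the solutions can be listed in polynomial space, at a polynomial
cost per solution.
\end{itemize}

Theorem~\ref{main2} treats $n$ hyperplanes given by sums of determinants, with
no reality assumption. It always finds a point of $X_\lambda$ at which the
equations are satisfied to $b$ bits. If the intersection consists of
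$f^\lambda$ points of the open cell, it approximates a uniformly random one of
them. No condition number enters the running time. This inverts the Wronski map
over the complex numbers (Corollary~\ref{cor}).

The idea is to bound the cost of all the paths of a homotopy together. With
predictors of high order, the conditioning of a path affects only the working
precision. The number of steps is governed by the distance to the nearest
singularity {\sl on the same sheet}. There are exponentially many
singularities, but only polynomially many per sheet. The necessary precision is
bounded in \S\ref{estimates} by self-adjointness, and in \S\ref{sections} by
a length-area argument and a height estimate.

In one variable, the control of path lifting by critical values goes back to
Smale \cite{Sm}. Kim, Martens and Sutherland \cite{KMS} obtain an average bound
by assigning the points of the branched surface to their nearest critical
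points. High order predictors are used for path tracking in \cite{TVV,GL}.
These are the sources of the method of \S\ref{proof.keyprop}.

\section{The Wronski map at a real point} \label{estimates}

\subsection{}
For $z \in \complex^n$ put $w_z=\prod_i (x+z_i)$. Consider the elements
\[ \beta^\mu(z)=\sum_{\substack{X \subseteq \{1,\dots,n\} \\ |X|=|\mu|}}
\Big(\prod_{i \notin X} z_i\Big)\sum_{\pi \in \mathfrak S_X}\chi^\mu(\pi)\,\pi \]
of the group algebra of $\mathfrak S_n$, where $\chi^\mu$ is the irreducible
character indexed by $\mu$. We use the following part of
\cite[Theorem 1.3]{KP}: {\sl if $W_\lambda(a)=w_z$, then
$(n!/f^\lambda)\,p_\mu(a)$ is an eigenvalue of $\beta^\mu(z)$ on the Specht
module of $\lambda$.} Eremenko and Zhang \cite{EZ} have also drawn uniform
estimates from this theorem.

Give the Specht module an invariant Hermitian form. The inner sum above is
$|\mu|!/f^\mu$ times an orthogonal projection. Thus $p_\mu(a)$ is an eigenvalue
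of an operator
\[ B(z)=\sum_X \Big(\prod_{i \notin X} z_i\Big) B_X, \]
where the $B_X$ are self-adjoint and their Hilbert space norms add up to at
most $\frac{f^\lambda}{n!}\binom{n}{|\mu|}|\mu|! \le n!$. In particular,
\begin{equation} \label{bounded}
\|a\| \le \|p(a)\| \le n!\,\prod_{i=1}^n \max\{1,|z_i|\},
\end{equation}
and $a$ is real if $z$ is real. The next lemma is a quantitative form of the
transversality theorem of \cite{MTV2}.

\begin{Lemma} \sl \label{lipschitz}
Let $W_\lambda(a)=w_z$ with $z$ real. Assume that $\|z\| \le R$ and
$|z_i-z_j| \ge \gamma$ for $i \ne j$, where $0<\gamma \le 1 \le R$. Put
$K=(n+1)!\,R^n$. Then $dW_\lambda$ is invertible at $a$, and
\[ \|(dW_\lambda)^{-1}\| \le nK\,(R/\gamma)^{n-1}. \]
Moreover, the local inverse satisfies $\|da\| \le K\|dz\|$.
\end{Lemma}

\demo
The roots are simple, so for $a'$ near $a$ we have $W_\lambda(a')=w_{z'}$ with
$z'$ holomorphic in $a'$. Now $p_\mu(a')$ is an eigenvalue of $B(z')$. Since
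$B(z)$ is self-adjoint, the distance from $p_\mu(a')$ to the spectrum of $B(z)$
is at most the norm of $B(z')-B(z)$. For $a'$ close enough to $a$, this norm is
at most $K\|z'-z\|$, and the nearest point of the spectrum is $p_\mu(a)$.
Hence $\|a'-a\| \le K\|z'-z\|$.

It follows that $\|\dot a\| \le K\|\dot z\|$ for every tangent vector $\dot a$.
If $\dot w$ is the corresponding variation of the Wronskian, then
\[ \dot z_i=\frac{\dot w(-z_i)}{\prod_{j \ne i}(z_j-z_i)}, \]
so that $\|\dot z\| \le n(R/\gamma)^{n-1}\|\dot w\|$. \qed

\medskip

Thus $W_\lambda$ is a covering over the convex chamber
$\R=\{z \in \real^n: z_1<\dots<z_n\}$, and it has $f^\lambda$ sections there.
Each section is $K$-Lipschitz on the part of $\R$ where $\|z\| \le R$, so it
extends continuously to $\overline{\R}$. Over any point of $\overline\R$ the
values of the sections are the points of the fibre, repeated according to
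multiplicity.

\subsection{Adding a box} \label{box}
We recall the labelling of the sections by tableaux \cite{EG,Pu}, in a form
suited to computation. Let $\mu$ be obtained from $\lambda$ by removing one
box, so that one degree $d_i$ is lowered to $d_i-1$. Take the basis
(\ref{basis}) of a point $v \in \Omega_\mu$, and add $y\,x^{d_i}/d_i!$ to its
$i$-th member. For $y \ne 0$ the span lies in $\Omega_\lambda$. Its coordinates
are found by dividing the $i$-th member by $y$, and subtracting multiples of
it from the later ones.

The Wronskian of this basis, normalized like $W_\mu$, is $W_\mu(v)+y\,U(v)$.
Here $U(v)$ has degree $n$ in $x$ and leading coefficient
$u=f^\lambda/(nf^\mu)$. Let $z_1<\dots<z_{n-1}$ and $g=\prod_{j<n}(x+z_j)$.
Comparing coefficients in
\begin{equation} \label{boxeq}
W_\mu(v)+y\,U(v)-c\,(1+sx)\,g=0
\end{equation}
gives $n+1$ equations in the $n+1$ unknowns $(v,y,c)$. If $W_\mu(v_0)=g$, then
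$(v_0,0,1)$ is a solution for $s=0$. Order the equations as the coefficient of
$x^n$, that of $x^{n-1}$, and the rest. The Jacobian matrix with respect to
$(y,c,v)$ is then block triangular at this solution, with diagonal blocks
\begin{equation} \label{blocks}
u, \qquad -1, \qquad dW_\mu(v_0).
\end{equation}
By Lemma~\ref{lipschitz} it is invertible, so the solution continues to small
$s$. Since $uy=cs$, for small $s>0$ we get a point of $\Omega_\lambda$ with
Wronskian $(x+1/s)\,g$. It tends to $v_0$ in $G$ as $s \ra 0$.

Now let $T$ be a standard tableau of shape $\lambda$, and let $T'$ be obtained
by deleting the entry $n$. Assume inductively that the section $a_{T'}$ has been
defined, and take $v_0=a_{T'}(z_1,\dots,z_{n-1})$. The point just constructed
depends continuously on $(z_1,\dots,z_{n-1},s)$, so it lies on a single section
over $\R$. We call this section $a_T$. Different tableaux give different
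limits as $z_n \ra \infty$. Hence the $a_T$ are all the $f^\lambda$ sections.

\section{Wronskians with real zeros}

\subsection{}
Here is the first main result.

\begin{Theorem} \sl \label{main1}
There is a deterministic algorithm with the following properties. Its input
is a standard tableau $T$ of shape $\lambda$, an integer $b \ge 1$, and a monic
polynomial $w \in \Q[x]$ of degree $n=|\lambda|$ with only real zeros. Write
$w=w_z$ with $z \in \overline\R$. The output is a rational point within
$2^{-b}$ of $a_T(z)$.

The algorithm uses space $\poly(\mathrm{size},b)$. For every $\lambda$, $w$
and $b$, the mean of its running time over the $f^\lambda$ tableaux is
$\poly(\mathrm{size},b)$.
\end{Theorem}

The hook length formula allows us to draw a uniformly random tableau in
expected polynomial time, by choosing the positions of $n,n-1,\dots$ in turn.
The tableaux can also be listed with polynomial delay. This gives the two
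consequences stated in \S\ref{results}.

\subsection{Regular paths}
By a {\sl system of size $\sigma$} we mean a polynomial map
\[ F: \complex^n \times \complex \lra \complex^n, \qquad (a,s) \lra F(a,s), \]
such that $n$ and the total degree are at most $\sigma$, and the absolute
values of the coefficients add up to at most $2^\sigma$. Whenever we speak of
algorithms, we also require that $F$ can be evaluated exactly at rational points
in polynomial time. Its derivatives can then be evaluated by interpolation.
All our systems are given by determinants, and they are never expanded.

Let $F_a$ denote the Jacobian matrix with respect to $a$, and $J=\det F_a$.
For an integer $L \ge 1$, a zero $(a,s)$ of $F$ is {\sl $L$-regular} if
\[ \|a\| \le 2^L \quad \text{and} \quad \|F_a(a,s)^{-1}\| \le 2^L. \]
Fix a power of two $M=2^{\poly(\sigma,L)}$ which bounds the norms of the first
and second derivatives of $F$ for $\|a\| \le 2^{L+2}$, $|s| \le 2$. Put
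\[ \eta=\frac{2^{-L}}{8M}, \qquad \theta=\theta(\sigma,L)=\eta^2. \]

\begin{Lemma} \sl \label{newton}
Let $(a_0,s_0)$ be an $L$-regular zero with $|s_0| \le 1$.
\begin{enumerate}
\item[(a)] If $\|a-a_0\| \le \theta$, then
$\|a-a_0\| \le 2^{L+1}\|F(a,s_0)\|$.
\item[(b)] The zero continues to a holomorphic function $a(s)$ on
$|s-s_0| \le \theta$. Its values are $(L+1)$-regular, and
$\|a(s)-a_0\| \le 1/2$.
\item[(c)] Given a rational $\tilde a$ with $\|\tilde a-a_0\| \le \theta$ and
a rational $s$ in this disc, one can compute $a(s)$ to $b$ bits in time
polynomial in $\sigma,L,b$ and the bit lengths of $\tilde a,s$.
\end{enumerate}
\end{Lemma}

\demo
If $\|a-a_0\| \le \eta$ and $|s-s_0| \le \theta$, then $F_a(a,s)$ differs from
$F_a(a_0,s_0)$ by at most $M(\eta+\theta) \le 2^{-L-2}$. This gives (a), and
also $\|F_a(a,s)^{-1}\| \le 2^{L+1}$. On the ball $\|a-a_0\| \le \eta$, the map
\[ a \lra a-F_a(\tilde a,s_0)^{-1}F(a,s) \]
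has Lipschitz constant at most $2^{L+1}M(\eta+2\theta)<1/2$. It moves the
centre by at most $2^{L+1}M\theta=\eta/4$. Its fixed point gives (b), and
iteration with rounding gives (c). \qed

\medskip

An {\sl $L$-regular path} is a continuous map $a:[0,1] \ra \complex^n$ such
that every $(a(s),s)$ is an $L$-regular zero. Two such paths which meet at
some $s$ coincide. Let $\rho(s)$ be the largest $\rho \le 1$ such that the germ
of $a$ at $s$ extends holomorphically to the open disc of radius $\rho$, with
norm at most $2^{L+1}$. By the lemma $\rho(s) \ge \theta$. Define the
{\sl $L$-length} of the path to be
\[ \int_0^1 \frac{ds}{\rho(s)}. \]
Both main theorems rest on the following proposition.

\begin{Proposition} \sl \label{keyprop}
Let $F$ be a system of size $\sigma$.
\begin{enumerate}
\item[(1)] Given $L$, $b$ and the initial point of an $L$-regular path to
within $\theta$, a deterministic algorithm computes its endpoint to $b$ bits.
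It uses space $\poly(\sigma,L,b)$, and time $\poly(\sigma,L,b)$ times the
$L$-length of the path.
\item[(2)] Let $Z$ be a union of irreducible components of $\{F=0\}$, on none
of which $J$ vanishes identically. (They are curves on which $s$ is
nonconstant.) Let $\Gamma$ be the smooth compact model of $Z$. Assume that $s$
and each coordinate of $a$ have at most $E$ poles on $\Gamma$, counted with
multiplicity. Then $J$ has at most $\poly(\sigma)\,E$ zeros on $\Gamma$.
Furthermore, the $(3L+31)$-lengths of all the $L$-regular paths on $Z$ add up
to at most $\poly(\sigma,L)\,E$.
\end{enumerate}
\end{Proposition}

We defer the proof to \S\ref{proof.keyprop}.

\medskip

\noindent {\sc Proof of Theorem~\ref{main1}.}
Here `polynomial' refers to the size and $b$. Choose $R \ge \|z\|+1$ with
$\log R$ polynomial, and let $K$ be as in Lemma~\ref{lipschitz}. The roots of
$w$ can be approximated, with their multiplicities, in polynomial time. Hence
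we can find a rational point of $\R$, of polynomial bit length, within
$2^{-b-1}/K$ of $z$. Since $a_T$ is $K$-Lipschitz, we may replace $z$ by this
point and $b$ by $b+1$. Now the gaps between the $z_i$ are at least
$2^{-\poly}$.

Let $T_k$ be the part of $T$ with entries $\le k$, and $\lambda^k$ its shape.
For $k=1,\dots,n$ we pass from $a_{T_{k-1}}(z_1,\dots,z_{k-1})$ to
$a_{T_k}(z_1,\dots,z_k)$ in two steps.

First use the system (\ref{boxeq}) for $\lambda^{k-1} \subset \lambda^k$.
By (\ref{bounded}), (\ref{blocks}) and Lemma~\ref{lipschitz}, its zero at $s=0$
is $L_0$-regular for a polynomial $L_0$ which is independent of $k$ and $T$.
Choose a power of two $\zeta>R+1$, again independent of $k$ and $T$, such that
$\log\zeta$ is polynomial and $1/\zeta$ lies in the disc of Lemma~\ref{newton}.
That lemma computes the solution at $s=1/\zeta$ to any polynomial number of
bits. We have $|c| \ge 1/2$, hence $|y| \ge 1/(2u\zeta)$. Division by $y$
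therefore loses only polynomially many bits, and we obtain
$a_{T_k}(z_1,\dots,z_{k-1},\zeta)$.

Next move the last root from $\zeta$ to $z_k$, using the system
\[ F(a,s)=W_{\lambda^k}(a)-\big(x+(1-s)\,\zeta+s\,z_k\big)\prod_{j<k}(x+z_j). \]
The roots stay in the chamber, with gaps at least $2^{-\poly}$. By
(\ref{bounded}) and Lemma~\ref{lipschitz}, each of the $f^{\lambda^k}$
sections gives an $L$-regular path, for a polynomial $L$ independent of $k$ and
$T$. We follow the path of $T_k$ by Proposition~\ref{keyprop}(1), with
$3L+31$ in place of $L$. These bounds depend only on $z$ and $d$, so they do
not accumulate from one stage to the next.

It remains to bound the mean cost of the second step. The set $Z=\{F=0\}$ is
finite of degree $f^{\lambda^k}$ over the $s$-line. Each component has positive
dimension, so it meets the fibre $s=0$, where $J \ne 0$. By (\ref{bounded}) we
have $\|a\|=O(1+|s|)$ on $Z$. Thus Proposition~\ref{keyprop}(2) applies with
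$E=f^{\lambda^k}$, and the mean length of the $f^{\lambda^k}$ paths is
polynomial.

Finally, the number of extensions of $T_k$ to a tableau of shape $\lambda$
depends only on $\lambda^k$. So if $T$ is uniformly random, then $T_k$ is
uniformly random conditionally on its shape. The expected cost of each stage
is therefore polynomial. \qed

\section{Linear sections of Schubert varieties} \label{sections}

\subsection{}
Call a linear form in the Pl{\"u}cker coordinates {\sl determinantal} if it is
presented as
\[ \ell=\sum_h \det(\A\,M_h), \]
where the $M_h$ are $(d+1) \times r$ matrices of Gaussian integers. These
matrices are the input data. The condition that $\Lambda$ should meet a given
rational subspace of codimension $r$ is expressed by one determinant. Up to a
scalar, so is the value of $\Wr$ at a rational point. The coefficients of $\Wr$
are obtained from such values by interpolation.

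\begin{Theorem} \sl \label{main2}
There is a randomized algorithm with the following properties. Its input is a
partition $\lambda$ of $n$, determinantal forms $\ell_1,\dots,\ell_n$, an
integer $b \ge 1$, and a number $0<\delta<1$. It runs in time
$\poly(\mathrm{size},b,1/\delta)$, and returns a rational point
$\tilde a \in \Omega_\lambda$.
\begin{enumerate}
\item[(i)] With probability at least $1-\delta$, we have
$|\ell_i(\tilde a)| \le 2^{-b}\|p(\tilde a)\|$ for all $i$.
\item[(ii)] Assume that the $\ell_i$ have exactly $f^\lambda$ common zeros on
$X_\lambda$, all of them in $\Omega_\lambda$. Then there is a random variable
$a$, uniformly distributed on these zeros, such that
$\|\tilde a-a\| \le 2^{-b}$ with probability at least $1-\delta$.
\end{enumerate}
\end{Theorem}

The probabilities refer only to the random choices of the algorithm. If
$X_\lambda=G$, the requirement that the zeros lie in the open cell can be
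arranged by a random change of basis in $S_d$. Each zero imposes a polynomial
inequation of degree at most $rd$ on the matrix of this change, so entries with
polynomially many bits suffice for all the zeros at once.

Write $D=f^\lambda$ and $\ell=(\ell_1,\dots,\ell_n)$. We first show that most
zeros are regular enough.

\begin{Lemma} \sl \label{height}
Under the hypothesis of {\rm (ii)}, all but at most $\delta D/2$ of the zeros
of $\ell$ are $L$-regular, with $L=\poly(\mathrm{size})/\delta$.
\end{Lemma}

\demo
Let $h_{FS}$ be the absolute logarithmic height of projective cycles attached
to the Fubini--Study metric. We use two standard facts.
\begin{itemize}
\item If the algebraic points of height $\le e$ are Zariski dense in an
irreducible $n$-dimensional variety $X$, then
$h_{FS}(X) \le (n+1)\,e\deg X$. This is Zhang's inequality
\cite[Theorem 5.2]{Zh}.
\item If a linear form with algebraic integer coefficients meets an effective
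cycle $Y$ properly, then the intersection has height at most
$h_{FS}(Y)+\deg Y \cdot \log c$. Here $c$ bounds the Euclidean norms of the
conjugates of the form. See \cite[\S 3.2]{BGS}.
\end{itemize}
The points of $\Omega_\lambda$ whose coordinates are roots of unity are dense
in $X_\lambda$, and have height at most $\log(2^d\,r!)$. The successive
intersections with the $\ell_i$ are proper, since the last one is finite.
Hence the heights of the $D$ zeros add up to at most $\poly(\mathrm{size})\,D$.
The same is then true of the Weil heights $h(a)$ of their affine coordinates.

Each zero has multiplicity one, so $J=\det(\partial\ell/\partial a)$ does not
vanish there. The polynomial $J$ has Gaussian integer coefficients, and its
degree and the logarithm of its coefficient sum are polynomial. It follows
that $\sum_a h(J(a)) \le \poly(\mathrm{size})\,D$.

For a finite list of algebraic numbers $\xi$ which is stable under conjugation
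over $\Q(\sqrt{-1})$, we have $\sum\log^+|\xi| \le \sum h(\xi)$. Apply this to
each coordinate and to $1/J$, using $h(1/\xi)=h(\xi)$. We find that the mean of
\[ \log^+\|a\|+\log^+|1/J(a)| \]
over the zeros is $\poly(\mathrm{size})$. Markov's inequality and Cramer's
rule finish the proof. \qed

\subsection{Proof of Theorem~\ref{main2}}
Let $\ell_i^0=(d!)^r\Wr(-i)$ for $1 \le i \le n$. These forms are
determinantal. Their common zeros on $X_\lambda$ are the $D$ points
$a_T(1,\dots,n)$, because a nonzero Wronskian of degree less than $n$ cannot
have $n$ roots. Put
\[ F(a,t)=\ell^0(a)+t\,\ell(a). \]
At $t=0$ the matrix $F_a$ is a scalar multiple of a Vandermonde matrix times
$dW_\lambda$. By \S\ref{estimates}, the $D$ starting points are $L_0$-regular
with $L_0=\poly(\mathrm{size})$. We will follow one of them along a random ray
in the $t$-plane, as in the `gamma trick' of \cite{MS}.

\smallskip

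\noindent {\sl The curve.}
Let $Z$ be the union of the components of $\{F=0\}$ through the starting
points, and $\Gamma$ its smooth compact model. Recall that the number of
isolated points in an intersection of divisors from base point free linear
systems is at most their intersection number \cite[\S 12.2]{Fu}. In particular
$F(\cdot,t)$ has at most $D$ isolated zeros for every $t$. Hence $t$ has degree
exactly $D$ on $\Gamma$.

Similarly, a general fibre of a coordinate $a_{ij}$ on $\Gamma$ consists of
isolated points of an intersection in $X_\lambda \times \P^1$. This
intersection involves $n$ divisors of bidegree $(1,1)$ and one of bidegree
$(1,0)$, so the fibre has at most $nD$ points. Thus
Proposition~\ref{keyprop}(2) applies with $E=nD$. In particular, each of the
$n+1$ functions
\[ g \in \{a_{ij}\} \cup \{1/J\} \]
has degree at most $\kappa D$ on $\Gamma$, where $\kappa=\poly(\mathrm{size})$.

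By Lemma~\ref{newton}(b), there are $t_0>0$ and $L_1$ such that
$\log|g| \le L_1$ on all $D$ sheets over $|t| \le t_0$. Both $\log(1/t_0)$ and
$L_1$ are $\poly(\mathrm{size})$.

\smallskip

\noindent {\sl Most paths are regular.}
From now on `polynomial' refers to the size, $b$ and $1/\delta$. Let $\Theta$
be a large power of two with $\log\Theta$ polynomial. It will be specified at
the end, in terms of the input only. Put $\Xi=\log(\Theta/t_0)$.

Choose $T$ and $\alpha \in [0,2\pi)$ independently and uniformly. Lift the
segment $[0,\Theta e^{i\alpha}]$ to $\Gamma$, starting from $a_T(1,\dots,n)$.
For all but finitely many $\alpha$ the lift meets no ramification point.

Fix one of the functions $g$ and a number $H>0$. Let $V$ be the part of
$\Gamma$ where
\[ t_0<|t|<\Theta, \qquad L_1<\log|g|<L_1+H. \]
With respect to the area element $dA=d\log|t|\;d\arg t$, we have
\[ \int_V dA \le 2\pi D\,\Xi, \qquad
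\int_V \left|\frac{d\log g}{d\log t}\right|^2 dA \le 2\pi H\kappa D. \]
The second integral is the area of $g(V)$ in the cylindrical metric, counted
with multiplicity. By the Cauchy--Schwarz inequality, the expected value of
$\int|d\log g|$ over the part of the lift in $V$ is
\[ \frac{1}{2\pi D}\int_V \left|\frac{d\log g}{d\log t}\right| dA
\le \sqrt{\kappa\,\Xi H}. \]
If $\log|g|$ exceeds $L_1+H$ somewhere on the lift, this integral along the
lift is at least $H$. That event therefore has probability at most
$\sqrt{\kappa\,\Xi/H}$.

Call $(T,\alpha)$ {\sl good} if $\log|g| \le L_1+H$ along the lift for all
$n+1$ functions. A polynomial choice of $H$ makes $(T,\alpha)$ good with
probability at least $1-\delta/4$. By Cramer's rule, a good lift is an
$L$-regular path of the system $F(a,s\,\Theta e^{i\alpha})$, with $L$
polynomial.

\smallskip

\noindent {\sl The algorithm.}
Let $\theta$ be the constant of Lemma~\ref{newton} for this $L$ and this
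system. From polynomially many bits of $\alpha/2\pi$, compute a rational $t_1$
with
\[ |t_1/(\Theta e^{i\alpha})-1| \le \theta. \]
By Lemma~\ref{newton}(b), a good lift extends to the $\theta$-neighbourhood of
$[0,1]$. Hence, if $(T,\alpha)$ is good, the system $F(a,s\,t_1)$ has an
$(L+1)$-regular path starting at $a_T(1,\dots,n)$. Denote its endpoint by
$a_T^*$.

The algorithm computes the starting point by Theorem~\ref{main1}. It then
follows the path by Proposition~\ref{keyprop}(1), with $3L+34$ in place of $L$.
For each $\alpha$, the good paths have total length at most $\poly \cdot D$, by
Proposition~\ref{keyprop}(2). So the expectation of the running time,
restricted to good pairs, is polynomial. We stop the computation once it
exceeds $4/\delta$ times this bound, or if it breaks down, and return $0$ in
that case. With probability at least $1-\delta/2$, the pair is good and the
algorithm returns $a_T^*$ to any prescribed polynomial number of bits.

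\smallskip

\noindent {\sl The endpoint.}
We have $\ell(a_T^*)=-\ell^0(a_T^*)/t_1$, and
$\|\ell^0(a)\| \le 2^{\poly(\mathrm{size})}\|p(a)\|$ for every $a$. Thus (i)
holds as soon as $\log_2\Theta \ge b+\poly(\mathrm{size})$.

Now assume the hypothesis of (ii). Apply Lemma~\ref{newton}(b) to the system
$\ell+s\,\ell^0$ at each of the zeros supplied by Lemma~\ref{height}. These
zeros continue regularly over a disc $|s| \le \theta'$, where $\log(1/\theta')$
is polynomial and does not depend on $\Theta$. Choose
$\Theta \ge 2^{b+2}/\theta'$. By the Schwarz lemma, each of them lies within
$2^{-b-1}$ of its continuation to $s=1/t_1$. These continuations are distinct
isolated zeros of $F(\cdot,t_1)$, and there are at least $(1-\delta/2)D$ of
them.

For fixed $\alpha$, the endpoints $a_T^*$ of the good paths are also distinct
isolated zeros of $F(\cdot,t_1)$. Since there are at most $D$ isolated zeros,
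all but at most $\delta D/2$ of these endpoints are among the continuations.
Match the corresponding tableaux with the corresponding zeros of $\ell$, and
extend this arbitrarily to a bijection between all tableaux and all zeros. Let
$a$ be the image of $T$. It is uniformly distributed, and
$\|\tilde a-a\| \le 2^{-b}$ with probability at least $1-\delta$. \qed

\subsection{}
We return to the Wronskian.

\begin{Corollary} \sl \label{cor}
Let $w$ be any monic polynomial of degree $n=|\lambda|$ over $\Q(\sqrt{-1})$.
A point $\tilde a$ with $\|W_\lambda(\tilde a)-w\| \le 2^{-b}$ can be found in
expected time $\poly(\mathrm{size},b)$. If $w$ is not a critical value of
$W_\lambda$, then a uniformly random point of $W_\lambda^{-1}(w)$ can be
approximated as in Theorem~\ref{main2}{\rm (ii)}.
\end{Corollary}

\demo
Let $c_j$ and $w_j$ be the coefficients of $x^j$ in $\Wr$ and $w$. After
clearing denominators, the forms $c_j-w_jc_n$ for $0 \le j<n$ are determinantal.
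They cut out $W_\lambda^{-1}(w)$ on $X_\lambda$, which gives the second
assertion.

The product in (\ref{bounded}) is the Mahler measure of $W_\lambda(a)$. By
Landau's inequality, $\|p(a)\| \le (n+1)!\,\|W_\lambda(a)\|$. Hence, for any
$\epsilon=2^{-\poly} \le 1/2$, part (i) of the theorem gives
\[ \|W_\lambda(\tilde a)-w\| \le \epsilon\,\|W_\lambda(\tilde a)\| \]
with probability at least $1/2$. This implies
$\|W_\lambda(\tilde a)-w\| \le 2\epsilon\|w\|$. The required inequality can be
checked exactly, so we repeat until it holds. \qed

\begin{Example} \rm
Consider a linear control system with $r$ inputs, $d+1-r$ outputs and McMillan
degree $N$. Its static output feedback laws are the points of the open cell of
$G$, and the closed loop characteristic polynomial has the form
$\det(\A\,M(x))$ for a polynomial matrix $M(x)$. Prescribing $N$ distinct poles
$x_i$ gives the determinantal forms $\det(\A\,M(x_i))$. For general data there
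are $\deg G$ complex feedback laws \cite{BB}. For all rational data with this
number of solutions, Theorem~\ref{main2} approximates one of them in randomized
polynomial time.
\end{Example}

\section{Proof of Proposition~\ref{keyprop}} \label{proof.keyprop}

\subsection{}
We begin with part (1). Choose $m=\poly(\sigma,L)$ so large that
$\epsilon=2^{L+3-m}$ satisfies
\begin{equation} \label{choice.m}
2^{L+2}M\epsilon \le \theta/2.
\end{equation}
Suppose that $a(s_0)$ is known to within $\theta$, and write $\rho=\rho(s_0)$.
The algorithm does not know $\rho$.

Let $P^*$ be the polynomial of degree $<m$ which interpolates the germ of $a$
at the nodes $s_0+j\theta/(8m)$, for $0 \le j<m$. The Lagrange basis polynomials
are bounded by $(16m/\theta)^m$ on $|s-s_0| \le 1$. Hence
Lemma~\ref{newton}(c) allows us to compute, in polynomial time, a rational
polynomial $P$ of degree $<m$ with $\|P(s)-P^*(s)\| \le 2^{-m}$ on this disc.

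All the nodes are within $\rho/8$ of $s_0$. Let $\omega$ be the monic
polynomial which has them as roots. Hermite's formula reads
\[ a(s)-P^*(s)=\frac{1}{2\pi i}\int_{|\tau-s_0|=7\rho/8}
\frac{\omega(s)}{\omega(\tau)}\,\frac{a(\tau)}{\tau-s}\,d\tau. \]
For $|s-s_0| \le \rho/8$ we have $|\omega(s)/\omega(\tau)| \le 3^{-m}$.
Therefore, on this disc,
\begin{equation} \label{residual}
\|a(s)-P(s)\| \le \epsilon, \qquad \|F(P(s),s)\| \le M\epsilon.
\end{equation}

Compute the expansion $F(P(s),s)=\sum_j c_j\,(s-s_0)^j$ exactly, by
interpolation. It has degree at most $\sigma m$. Call a number
$h \in \{1,\frac12,\frac14,\dots\}$ {\sl admissible} if
\[ \|c_j\|\,h^j \le 2^{-j}M\epsilon \quad \text{for all $j$}. \]
By (\ref{residual}) and Cauchy's inequalities, every such $h \le \rho/16$ is
admissible. Take the largest admissible $h$. Then $h \ge \rho/32 \ge \theta/32$.
Put $s_1=\min\{1,s_0+h\}$.

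We check that this step stays with the given path. For $s_0 \le s \le s_1$,
admissibility gives $\|F(P(s),s)\| \le 2M\epsilon$. By Lemma~\ref{newton}(a)
and (\ref{choice.m}),
\[ \|P(s)-a(s)\| \le \theta \quad \Longrightarrow \quad
\|P(s)-a(s)\| \le \theta/2. \]
The second inequality holds at $s_0$, so by continuity it holds up to $s_1$.
Rounding $P(s_1)$ gives $a(s_1)$ to within $\theta$, with polynomial bit length.
We repeat this until $s=1$, and then refine the result by
Lemma~\ref{newton}(c).

Each step takes polynomial time and space. From its definition, the function
$\rho$ is $1$-Lipschitz. So every step except the last uses up at least
\[ \int_0^{\rho/32}\frac{du}{\rho+u} \ge \frac{1}{33} \]
of the length. The length is at least $1$, hence the number of steps is at
most $34$ times the length. This proves (1).

\subsection{}
For part (2), we first bound the ramification of $s:\Gamma \ra \P^1$. Let
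$m_q \ge 0$ be the largest pole order at $q \in \Gamma$ among $s$ and the
coordinates of $a$. Then $\sum m_q \le (n+1)E$. The polynomial $J$ has degree at
most $\nu=n\sigma$. Hence it has at most $\nu(n+1)E$ poles on $\Gamma$, and
as many zeros.

Let $q$ lie over a finite value of $s$, with ramification index $e=e_q$. We
claim that
\begin{equation} \label{different}
e_q-1 \le \ord_q J+2\nu\,m_q.
\end{equation}
Choose a local parameter $y$ with $s=s(q)+y^e$. Write
\[ F(a,s)-F(a',s)=B(a,a',s)\,(a-a'), \]
where $B=\int_0^1 F_a(a'+\tau(a-a'),s)\,d\tau$. The B{\'e}zoutiant
$\Delta=\det B$ has degree at most $\nu$, and $\Delta(a,a,s)=J(a,s)$. Thus
\[ \Phi(y,y')=(yy')^{\nu m_q}\,\Delta\big(a(y),a(y'),s(y)\big) \]
is holomorphic near the origin. Let $\xi^e=1$ with $\xi \ne 1$. For general
$y$, the points $a(y)$ and $a(\xi y)$ are distinct zeros of $F(\cdot,s(y))$,
so $\Phi(y,\xi y)=0$. Hence $\Phi$ is divisible by the product of the $e-1$
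linear forms $y'-\xi y$. Setting $y'=y$ gives (\ref{different}).

Let $\Sigma$ consist of the following points of $\Gamma$ over finite values of
$s$: the ramification points, and the points where a coordinate of $a$ which is
not locally constant takes one of the values $0,1,\infty$. There are at most
$3nE$ points of the second kind. Since $e_q \le 2(e_q-1)$ at a ramification
point, (\ref{different}) gives
\begin{equation} \label{count}
\sum_{q \in \Sigma} e_q \le 6\nu(n+1)E+3nE.
\end{equation}

\subsection{}
For $p \in \Gamma \setminus \Sigma$ with $s(p)$ finite, let $\varrho(p)$ be the
radius of the largest disc about $s(p)$ which lifts through $p$ to
$\Gamma \setminus \Sigma$. Assume that $\varrho(p)$ is finite. The lift extends
continuously to the closed disc, because $s$ is a finite map. Some boundary
point is sent to a point $q \in \Sigma$, since otherwise the lift would extend
to a larger disc. Assign $p$ to one such $q$. Then
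$\varrho(p)=|s(p)-s(q)|$, and $p$ is the endpoint of a lift of the segment from
$s(q)$ to $s(p)$ which starts at $q$ and avoids $\Sigma$ afterwards. There are
at most $e_q$ such lifts. Hence at most $e_q$ points of any one fibre are
assigned to $q$.

Put $L'=3L+31$ and $\theta=\theta(\sigma,L')$. For $\tau \notin s(\Sigma)$ we
have shown that
\begin{equation} \label{fibre.sum}
\sum_{s(p)=\tau}\frac{1}{\max\{\varrho(p),\theta\}} \le
\sum_{q \in \Sigma}\frac{e_q}{\max\{|\tau-s(q)|,\theta\}}.
\end{equation}

Now let $p$ be the point over $\tau$ of an $L$-regular path on $Z$. On the disc
of radius $\varrho(p)$, each coordinate of $a$ is holomorphic, and is either
constant or omits $0$ and $1$. Schottky's theorem, in the form given by Ahlfors
\cite{Ah}, states that a holomorphic function $g$ on the unit disc which omits
$0$ and $1$ satisfies
\[ \log|g(y)| \le \frac{1+|y|}{1-|y|}\,\big(7+\log^+|g(0)|\big). \]
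Thus $\|a\| \le e^{21}\,2^{3L} \le 2^{L'}$ on the disc of radius
$\varrho(p)/2$. If $\rho$ is defined with respect to $L'$, then
$\rho(\tau) \ge \min\{1,\varrho(p)/2\}$. We also have $\rho(\tau) \ge \theta$,
so that
\[ \frac{1}{\rho(\tau)} \le 1+\frac{2}{\max\{\varrho(p),\theta\}}. \]
Distinct paths pass through distinct points of each fibre, and there are at
most $E$ paths. Sum over the paths, apply (\ref{fibre.sum}), and integrate over
$0 \le \tau \le 1$. The total $L'$-length is at most
\[ E+4\,\Big(1+\log\frac1\theta\Big)\sum_{q \in \Sigma}e_q. \]
By (\ref{count}) this is $\poly(\sigma,L)\,E$. This proves the proposition, and
with it Theorems~\ref{main1} and~\ref{main2}. \qed

\medskip

Two questions are left open. Theorem~\ref{main1} bounds the mean over the
tableaux, and we have not shown that every single tableau takes polynomial
time. Nor do our bounds cover a Schubert problem with several conditions of
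higher codimension. For real osculating flags its solutions are among the
$a_T(z)$ with $z$ on the boundary of $\R$, but they may carry an exponentially
small fraction of the labels. A polynomial bound for every tableau would
settle that case as well.

\end{document}
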